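# The canonical ensemble from arbitrary classical reservoirs and at finite coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldovin gave numerical and partly analytical evidence that a mean-field rotor model, weakly coupled to a large reservoir, is canonically distributed even if the reservoir has negative specific heat. We prove that every classical reservoir with $N$ quadratic momenta, a stable potential and an extensive entropy acts as a canonical thermostat, except at a small fraction of energies. Nothing is assumed about the range of the forces, the concavity of the entropy or the existence of a thermodynamic limit. A system of $n$ particles is canonical in total variation for $n\ll N$ in a single phase, and for $n\ll N^{1/2}$ in general. Under an arbitrary extensive coupling it is canonical for $n\ll N^{1/3}$, with a Hamiltonian of mean force. All three exponents are optimal. When a limiting entropy exists, macroscopic equivalence holds for all $n\ll N$ away from its kinks. We use these results to solve Baldovin's local and screened couplings at every coupling strength.

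## I. Introduction

The canonical distribution is usually justified by isolating a small system together with a large reservoir, and expanding the entropy of the reservoir to first order in the exchanged energy. The argument is rigorous for reservoirs made of independent components [1, 2] and for short-range interactions [3, 4]. It becomes doubtful when:

- the reservoir has long-range interactions, so that its specific heat may be negative and its temperature discontinuous [5];
- the system is at a first-order transition, where its energy fluctuations are extensive;
- the coupling energy is comparable with the energy of the system, as for a portion of a mean-field system.

A nonconcave entropy makes the canonical and microcanonical ensembles inequivalent [6]. For this reason the canonical description of long-range systems has been regarded by some as formal [7], while others have attached it to stochastic baths [8]. Hamiltonian reservoirs were simulated in Ref. [9]. It is also known that two equal systems with negative specific heat change temperature when put in contact [10].

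Baldovin [11] examined the question for the generalized Hamiltonian mean-field (GHMF) model [12],

$$H_n=\sum_{i=1}^n\frac{p_i^2}{2}+n\,u(\mathbf m_1),\qquad u(\mathbf x)=\frac J2(1-|\mathbf x|^2)+\frac K4(1-|\mathbf x|^4),\tag{1}$$

where $\mathbf m_1=n^{-1}\sum_i\mathbf e_{\theta_i}$ and $\mathbf e_\theta=(\cos\theta,\sin\theta)$. We take $J>0$ and $K\ge0$. Using simulations and entropy maximization, he found canonical behavior in two cases: weak local contact with a large reservoir, possibly another GHMF system, and a strongly screened portion of a mean-field system. His analysis concerns macroscopic averages in this model at small coupling.

Other results cover parts of the problem. Kiessling [13] determined the limiting microcanonical marginals for mean-field pair interactions. Cheng, Qian and Zhu [14] derived the canonical law for general baths, also with strong interaction, under regularity hypotheses on the energy distribution of the bath. Griffin, Matty and Swendsen [15] studied finite reservoirs numerically and found that first-order transitions require larger ones. At strong coupling one expects a Hamiltonian of mean force [16], which Ding and Cates [17] recently recovered from an isolated system by linearizing the bath entropy.

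In this paper we show that the regularity of the bath, which such derivations assume, is automatic at most energies. It follows from the kinetic energy alone. As far as we know, the resulting theorems are the first to cover all stable potentials, with optimal size thresholds.

Section II states the general results. Section III applies them to the locally coupled baths of Ref. [11], and Section IV to the screened model. Section V contains some final remarks, and the longer proofs are in the Appendix. We set $k_B=1$.

## II. Thermal baths with arbitrary interactions

### A. Regularity of the microcanonical temperature

The reservoir has $N\ge8$ momenta with quadratic kinetic energy. Its configuration $y$ ranges over any $\sigma$-finite measure space, and its potential is any measurable function $U(y)\ge0$. With $a=N/2-1$, define

$$\Omega(E)=\int (E-U)_+^a\,dy,\qquad S=\ln\Omega,\qquad \beta(E)=S'(E).$$

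Up to a constant factor $\Omega$ is the density of states, which we suppose finite. Fix $0<e_0<e_1<e_2<e_3$ and $B$. Our only other hypothesis is that the entropy is extensive:

$$\Omega(e_0N)>0,\qquad S(e_3N)-S(e_0N)\le BN.\tag{R}$$

We consider total energies in $\mathcal I=[e_1N,e_2N]$. Put

$$\rho=\tfrac12\min(e_1-e_0,\,e_3-e_2),\qquad \beta_0=\frac1{4e_3},\qquad b=\frac{e^{4B}}{2\rho},$$

and let $\mathcal J$ be $\mathcal I$ enlarged by $\rho N$ on both sides. The letters $C,c$ denote positive constants depending only on $e_0,\dots,e_3,B$ and on the constants $A,\kappa$ introduced below.

Let $\mathcal K=E-U(y)$ be the kinetic energy and $\hat\beta=a/\mathcal K$. The microcanonical law of $y$ is $\nu_E(dy)=\mathcal K_+^a\,dy/\Omega(E)$. Its averages are written $\langle\cdot\rangle_E$, and $\beta(E)=\langle\hat\beta\rangle_E$.

**Lemma 1.** On $\mathcal J$ one has $\beta_0\le\beta\le b$ and $\beta'\ge-\beta^2/a$. Moreover $\int_{\mathcal J}|\beta'|\,dE\le C$.

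*Proof.* Since $\mathcal K\le E$ and $a\ge N/4$, we have $\hat\beta\ge\beta_0$. Differentiating under the integral gives

$$\beta'=(1-1/a)\langle\hat\beta^2\rangle_E-\beta^2\ge-\beta^2/a .$$

Equivalently, $\Omega^{1/a}$ is convex. Its derivative on $\mathcal J$ is therefore at most $\Omega(e_3N)^{1/a}/(\rho N)$, and (R) gives $\beta\le b$. Finally,

$$\int_{\mathcal J}|\beta'|=\int_{\mathcal J}\beta'+2\int_{\mathcal J}(\beta')_-\le b+2b^2|\mathcal J|/a\le C.\qquad\square$$

The identity for $\beta'$ is a classical fluctuation formula [18]. What matters here is its consequence: the caloric curve has bounded variation, uniformly in the size and in the potential.

For $E\in\mathcal I$ and $r\le\rho N$ set

$$\omega(r)=\max_{|E'-E|\le r}|\beta(E')-\beta(E)|.$$

Given $L\ge1$, let $\mathcal R_L$ be the set of $E\in\mathcal I$ such that $\omega(r)\le Lr/N$ for all $r\le\rho N$. Every other $E\in\mathcal I$ is the center of an interval of length $2r$ on which $\int|\beta'|>Lr/N$. As in the Hardy–Littlewood maximal inequality [19], Vitali's lemma selects disjoint intervals of this kind whose fivefold enlargements cover $\mathcal I\setminus\mathcal R_L$. Hence

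$$|\mathcal I\setminus\mathcal R_L|\le\frac{10N}{L}\int_{\mathcal J}|\beta'|\le\frac{CN}{L}.\tag{2}$$

Thus $\mathcal R_L$ misses at most a fraction $C/L$ of the energies, and it depends only on the reservoir.

### B. Distribution of the system

The system has phase point $x$, Hamiltonian $h(x)\ge0$ and partition function $0<Z(\beta)=\int e^{-\beta h}dx<\infty$. Its canonical distribution is denoted by $G_\beta$. It is coupled to the reservoir by any function $W(x,y)$. The size $n\ge1$ enters only through the extensivity conditions

$$0\le W\le An,\qquad Z(\beta_0/2)\le e^{An}Z(b).\tag{S}$$

The Hamiltonian (1) satisfies the second condition. A coupling with $|W|=O(n)$ satisfies the first after a constant is added.

The compound is microcanonical at energy $E$. Integrating out the momenta of the reservoir shows that the law $P$ of $x$ has density proportional to

$$w(x)=\frac1{\Omega(E)}\int(E-h-W-U)_+^a\,dy=\Big\langle\Big(1-\frac{h+W}{\mathcal K}\Big)_+^a\Big\rangle_E .\tag{3}$$

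We compare it with the law $Q$ whose density is proportional to

$$w_0(x)=e^{-\beta h(x)}\big\langle e^{-\beta W(x,\cdot)}\big\rangle_E,\qquad\beta=\beta(E).\tag{4}$$

This is the canonical distribution for the Hamiltonian of mean force $-\beta^{-1}\ln w_0$. The average over the reservoir is microcanonical, and when ensembles are inequivalent it cannot be replaced by a canonical one. If $W=0$, the idealization of weak thermal contact, then $Q=G_\beta$. We write $\|\cdot\|$ for the total variation distance.

**Theorem 1.** Assume (R) and (S), and let $L\ge1$.

(a) For every $E\in\mathcal R_L$, $\ \|P-Q\|\le CL\,n^{3/2}/N^{1/2}$.

(b) If $W=0$, then for every $E\in\mathcal R_L$, $\ \|P-G_{\beta(E)}\|\le CL\,n^2/N$.

(c) Let $W=0$. Suppose that the canonical variance of $h$ is at most $An$ at all inverse temperatures within a distance $\kappa>0$ of $\beta(\mathcal I)$. Then for every $E\in\mathcal I$ outside a set of measure $CN/L$, there is $E'$ with $|E'-E|\le Cn$ and $\|P-G_{\beta(E')}\|\le CL\,n/N$.

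Part (b) allows phase coexistence in the system. Part (c) extends to all interacting reservoirs the rate that Diaconis and Freedman [2] found for independent components.

For macroscopic questions a weaker notion suffices. Along a sequence with $N\to\infty$, write $P\simeq Q$ if, for every fixed $M$:

- $\sup_{h\le Mn}|\ln(dP/dQ)|=o(n)$;
- both laws eventually give $\{h>Mn\}$ a probability at most $e^{(C-cM)n}$.

If $n\to\infty$, the two laws then obey the same large deviation principles at speed $n$. If $n$ is bounded, $\|P-Q\|\to0$.

**Theorem 2.** Suppose that $[S(\varepsilon N)-c_N]/N$ converges to a finite limit $s(\varepsilon)$ on $[e_0,e_3]$, for some constants $c_N$. Then $s$ is differentiable on $(e_1,e_2)$ outside a countable set, which is empty if $s$ is concave.

Let $\varepsilon$ be a point of differentiability, $E/N\to\varepsilon$ and $n/N\to0$. Under (S) one has $P\simeq Q$, with $\beta=s'(\varepsilon)$. Moreover, for every $t>0$ there is $c_t>0$ such that, for large $N$,

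$$\nu_E(|\hat\beta-\beta|>t)\le e^{-c_tN}.\tag{5}$$

The excluded energies are the microcanonical first-order transitions of the reservoir. The sign of its specific heat plays no role.

### C. Optimality

The following examples show that the three size thresholds and the exclusion of some energies are necessary. In the first three, every energy belongs to $\mathcal R_L$ for a fixed $L$.

*The threshold $N$.* Take $U=0$ on a finite volume, and let the system consist of $n$ free momenta with $n/N\to\vartheta>0$. Then $h/E$ has the Beta$(n/2,N/2)$ law. It is asymptotically Gaussian, with relative variance $2/[n(1+\vartheta)]$. Every canonical law has relative variance $2/n$, so none approximates $P$.

*The threshold $N^{1/2}$.* Keep $U=0$, with $E=\varepsilon N$ and $n=\lceil N^{1/2}\rceil$. Let the system have levels $h=kn$, $k=0,1,2$, of measure $e^{\beta(E)kn}$. By (3), $P(k)$ tends to a law proportional to $e^{-k^2/4\varepsilon^2}$. Every canonical law is geometric in $k$, so again none approximates $P$.

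*The threshold $N^{1/3}$.* Take $U=|y|^2/2$ on $\mathbb R^N$, with $n\to\infty$ and $n/N\to0$. Then $\Omega\propto E^{N-1}$, and $z=2\mathcal K/E-1$ has density proportional to $(1-z^2)^a$. Put $\eta=\frac12(\beta_0n/N)^{1/2}$ and $Y_\pm=\{\pm z\ge\eta\}$. These two sets have the same probability $q$. Integrating the density over $[\eta,\eta+N^{-1/2}]$ gives $q\ge c\,e^{-\beta_0n/2}$.

Let $x=\pm$ and $h=0$. Set $W(\pm,y)=n$ on $Y_\pm$ and $W(\pm,y)=2n$ elsewhere. Then (4) gives $Q(+)=Q(-)$, whatever value of $\beta$ is used. On the other hand, with $\mathcal K_\pm=(1\pm\eta)E/2$,

$$w(+)\ge q(1-n/\mathcal K_+)^a,\qquad w(-)\le q(1-n/\mathcal K_-)^a+e^{-2\beta n}.$$

The last term is negligible, because $(1-n/\mathcal K_-)^a=e^{-\beta n(1+o(1))}$. Therefore

$$P(+)/P(-)\ge(1-o(1))\exp(c\,n^{3/2}/N^{1/2}).$$

*Exceptional energies.* Let $U$ take the values $0$ and $N$, with volumes that make them equally likely at $E=2N$. For $W=0$, the weight (3) tends to $\frac12e^{-h/4}+\frac12e^{-h/2}$. This is not a canonical weight.

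## III. Locally coupled baths at finite coupling

We now take $h=H_n$ and connect each rotor to one rotor of the bath:

$$W=\lambda\sum_{i=1}^nV(\theta_i-\xi_{r_i}).$$

Here the $r_i$ are distinct, and $V\ge0$ is continuous, periodic and not constant. Unlike in Ref. [11], $\lambda>0$ need not be small. From now on constants may also depend on the parameters of the models.

### A. Stochastic heat bath

If the bath consists of independent Langevin rotors, the Gibbs measure of the compound is stationary. Integrating $e^{-\beta\lambda V(\theta_i-\xi_{r_i})}$ over $\xi_{r_i}$ gives a constant. Hence its marginal is exactly $G_\beta$, for every $\lambda$. This elementary cancellation has a counterpart for Hamiltonian lattices.

### B. Reservoir with short-range interactions

Let the $N$ rotors of the bath occupy a graph of bounded degree, with

$$U=\gamma\sum_{\langle jk\rangle}[1-\cos(\xi_j-\xi_k)].$$

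Additional sites may be pinned at $\xi=0$. Choose real functions $f_i$ on the sites that vanish at the pinned ones and satisfy $f_i(r_j)=\delta_{ij}$. Define

$$\Delta=\frac{\pi^2\gamma}{2}\sum_{i=1}^n\sum_{\langle jk\rangle}[f_i(j)-f_i(k)]^2,\qquad \Omega_\theta(E)=\int(E-U-W(\theta,\xi))_+^a\,d\xi .$$

We claim that for all $\theta,\theta',E$ and all $\lambda$,

$$\Omega_{\theta'}(E)\le\Omega_\theta(E+\Delta).\tag{6}$$

The proof is a microcanonical version of the spin-wave argument of Mermin–Wagner type [20]. Let $\zeta_i$ be independent random variables of mean zero. Each takes two values $2\pi$ apart, both congruent to $\theta_i-\theta_i'$ modulo $2\pi$, so its variance is at most $\pi^2$. With $\psi=\sum_i\zeta_if_i$ we have

$$W(\theta,\xi+\psi)=W(\theta',\xi),\qquad \mathbb E\,U(\xi+\psi)\le U(\xi)+\Delta,$$

where the second relation follows from Taylor's formula. Since $t\mapsto t_+^a$ is convex and increasing,

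$$(E-U(\xi)-W(\theta',\xi))_+^a\le\mathbb E\,(E+\Delta-U(\xi+\psi)-W(\theta,\xi+\psi))_+^a .$$

Integration over $\xi$ proves (6).

Now regard $U+W(0,\cdot)$ as the potential of the reservoir, with density of states $\Omega_0$. Suppose $\lambda n\max V\le e_0N/4$. Restricting all angles to a small fixed neighborhood of zero shows that (R) holds, with $B$ independent of $\lambda$.

**Proposition 1.** If $E$ belongs to the set $\mathcal R_L$ of this reservoir, then

$$\|P-G_{\beta(E)}\|\le C(\Delta+Ln^2/N),$$

with $C$ independent of $\lambda$. If $\lambda$ is fixed, $\Delta=o(n)$, and the bare reservoir and $E$ are as in Theorem 2, then $P\simeq G_\beta$.

*Proof.* The law $P$ has weight $w=\Omega_\theta(E-h)/\Omega_0(E)$. By (6) it lies between $\Omega_0(E-h-\Delta)/\Omega_0(E)$ and $\Omega_0(E-h+\Delta)/\Omega_0(E)$. Lemma 1 then gives $w\le e^{b\Delta-\beta_0h}$ for all $h$, and

$$|\ln w+\beta h|\le b\Delta+h\,\omega(h)\qquad\text{for }h+\Delta\le\rho N.$$

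The proofs of Theorems 1(b) and 2 apply with the extra error $b\Delta$. For the first we may assume $\Delta\le1$. For the second, adding $W(0,\cdot)=O(n)$ to $U$ does not change $s$. $\square$

For a chain with pinned ends, let $\ell_0,\dots,\ell_n$ be the gaps between consecutive contacts and ends. Piecewise linear $f_i$ give $\Delta\le\pi^2\gamma\sum_j\ell_j^{-1}$, which is $O(n^2/N)$ for evenly spaced contacts. For the random contacts of Ref. [11], each gap takes any given value with probability at most $n/N$. The mean of $\Delta$ is then $O\big((n^2/N)\ln(eN/n)\big)$.

On a square lattice with evenly spaced contacts, logarithmic profiles give $\Delta=O(n/\ln(N/n))$. For both lattices $s$ is concave [3], so Theorem 2 excludes no energy. In both cases the bare canonical ensemble is thus macroscopically exact at every coupling strength.

### C. Mean-field reservoir

Let the bath be a GHMF system of $N$ rotors with magnetization $\mathbf m_2$. Write

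$$g(x)=\frac J2x^2+\frac K4x^4,\qquad \Lambda(x)=\sup_z\,[zx-\ln I_0(z)],$$

where $I_k$ are the modified Bessel functions. We also regard $g$ and $\Lambda$ as radial functions on the unit disk, so that $u=u(0)-g$. By Cramér's theorem and Varadhan's lemma [5, 21], up to a constant,

$$s(\varepsilon)=\max_{0\le m\le1}\Big[\tfrac12\ln(\varepsilon-u(m))_+-\Lambda(m)\Big].\tag{7}$$

From here on $\varepsilon>0$ is a point of differentiability, $\beta=s'(\varepsilon)$, $E/N\to\varepsilon$ and $n/N\to0$. For any maximizer $m$, the bracket in (7), as a function of $\varepsilon$, touches $s$ from below. Together with stationarity in $m$, this gives

$$\varepsilon=\frac1{2\beta}+u(m),\qquad\Lambda'(m)=\beta g'(m).\tag{8}$$

The first equation shows that the maximizer is unique.

**Lemma 2.** Let $U=Nu(\mathbf m')$, where $\mathbf m'=|\mathbf m'|\mathbf e_\varphi$ is the magnetization of $N-O(n)$ rotors. Let $h$ satisfy (S), and let $W=n\Phi(x,\mathbf m')+O(n^2/N)$. Suppose that $\Phi$ is bounded and Lipschitz in $\mathbf m'$, uniformly in $x$. Then the joint law of $(x,\varphi)$ is $\simeq$ the law with density proportional to

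$$\exp\{-\beta[h(x)+n\Phi(x,m\,\mathbf e_\varphi)]\}.$$

*Proof.* The measure on the angles factorizes into $d\varphi$ and a measure on configurations modulo rotations, and $U$ does not depend on $\varphi$. We may therefore count $\varphi$ among the variables of the system. Adding a constant $O(n)$ to $W$ does not change $\varepsilon$, so Theorem 2 applies with the entropy (7).

By (5) and (8), the event $\big||\mathbf m'|-m\big|>t$ has probability exponentially small in $N$. It is negligible in (4), because $|W|=O(n)=o(N)$. Off this event, $W=n\Phi(x,m\,\mathbf e_\varphi)+O(nt)+o(n)$. Let $t\to0$. $\square$

To treat local contact, include the $n$ contact angles $\xi_i$ in $x$ and the term $\lambda\sum_iV$ in $h$. All $N$ momenta stay in the reservoir. Let $\mathbf m''$ be the magnetization of the contact rotors and $\mathbf m'$ that of the others. Then

$$Nu(\mathbf m_2)=Nu(\mathbf m')+n\nabla u(\mathbf m')\cdot(\mathbf m''-\mathbf m')+O(n^2/N).$$

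By Lemma 2, each contact rotor acquires the weight $e^{\beta g'(m)\cos(\xi_i-\varphi)}$. Integrating over these angles gives the first part of the next statement.

**Proposition 2.** For every $\lambda>0$, $P$ is $\simeq$ the law with density proportional to

$$e^{-\beta H_n}\int d\varphi\prod_{i=1}^n\chi(\theta_i-\varphi),\qquad\chi(\theta)=\int d\xi\;e^{\beta g'(m)\cos\xi-\beta\lambda V(\theta-\xi)}.\tag{9}$$

For $n\to\infty$, one has $P\simeq G_\beta$ if and only if $m=0$.

*Proof of the last assertion.* If $m=0$, then $\chi$ is constant. If $m>0$, the Fourier coefficients of $\chi$ are those of $e^{-\beta\lambda V}$ multiplied by $2\pi I_k(\beta g'(m))>0$, so $\chi$ is not constant. The logarithm of the $\varphi$ integral in (9) is $n\max\ln\chi+o(n)$ when all $\theta_i$ coincide. It is $n$ times the mean of $\ln\chi$, up to $o(n)$, when they are equally spaced. These values differ by a multiple of $n$. $\square$

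If $m=0$ maximizes (7) at some energy, it does so at all higher ones, and there the specific heat is $1/2$. A GHMF reservoir with negative specific heat is therefore magnetized. It fixes the temperature at every $\lambda$, but it also exerts the field described by $\chi$. The oscillation of $\ln\chi$ is at most $\beta\lambda\max V$, so the finding of Ref. [11] is recovered as $\lambda\to0$.

## IV. Equilibrium behavior of a screened portion

In the screened model of Ref. [11], the potential energy is $nu(\mathbf m_1^*)+Nu(\mathbf m_2^*)$, where

$$\mathbf m_j^*=(1-\lambda)\mathbf m_j+\lambda\,\frac{n\mathbf m_1+N\mathbf m_2}{n+N},\qquad 0\le\lambda\le1 .$$

Take $h=\sum_{i\le n}p_i^2/2$ and $U=Nu(\mathbf m_2)$. Expanding in $n/N$ puts the remaining energy in the form required by Lemma 2, with

$$\Phi=u\big(\lambda\mathbf m_2+(1-\lambda)\mathbf m_1\big)+\lambda\nabla u(\mathbf m_2)\cdot(\mathbf m_1-\mathbf m_2).$$

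The second term is the change in the energy of the large part, and it is of the same order as the first. With $\boldsymbol\mu=m\,\mathbf e_\varphi$, the portion is therefore canonical in the sense of $\simeq$, at every $\lambda$, for the Hamiltonian

$$H^{(\lambda)}=\sum_{i=1}^n\frac{p_i^2}2+n\,u\big(\lambda\boldsymbol\mu+(1-\lambda)\mathbf m_1\big)-n\lambda\nabla g(\boldsymbol\mu)\cdot\mathbf m_1 .\tag{10}$$

Now let $n\to\infty$. For a function $F$ on the disk put

$$D_F(\mathbf x)=F(\mathbf x)-F(\boldsymbol\mu)-\nabla F(\boldsymbol\mu)\cdot(\mathbf x-\boldsymbol\mu).$$

We use Cramér's theorem for (10), together with the identity $\nabla\Lambda(\boldsymbol\mu)=\beta\nabla g(\boldsymbol\mu)$ from (8). Given $\varphi$, the rate function of $\mathbf m_1$ is then $f_\lambda-\min f_\lambda$, where

$$f_\lambda(\mathbf x)=D_\Lambda(\mathbf x)-\beta D_g\big(\lambda\boldsymbol\mu+(1-\lambda)\mathbf x\big).\tag{11}$$

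Define $\lambda_c(\varepsilon)=\min\{\lambda\in[0,1]:f_\lambda\ge0\}$. As in Ref. [11], let $\varepsilon_1=h/n+u(\mathbf m_1^*)$ be the specific energy of the portion.

**Proposition 3.** The following statements hold, with limits in probability.

(a) If $\lambda>\lambda_c$, then $\mathbf m_1-\mathbf m_2\to0$ and $\varepsilon_1\to\varepsilon$. The portion follows the microcanonical caloric curve exactly.

(b) If $\lambda<\lambda_c$, then $\varepsilon_1$ stays away from $\varepsilon$. As $\lambda\to0$, the minimizers of $f_\lambda$ approach the canonical equilibria of (1).

(c) $\lambda_c=0$ if and only if $m$ is a canonical equilibrium magnetization at inverse temperature $\beta$. In particular $\lambda_c>0$ where $s$ is strictly convex.

(d) $\lambda_c\le\big(1-[\beta(J+3K)]^{-1/2}\big)_+<1$.

*Proof.* The function $g$ is strictly convex. Hence $f_\lambda(\mathbf x)$ is strictly increasing in $\lambda$ for every $\mathbf x\ne\boldsymbol\mu$ in the open disk. Also $f_\lambda(\boldsymbol\mu)=0$ and $f_1=D_\Lambda\ge0$. For $\lambda>\lambda_c$ the unique minimizer is thus $\boldsymbol\mu$. Since $h/n\to1/(2\beta)$, Eq. (8) gives (a).

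For $\lambda<\lambda_c$ the minimum is negative, so $\boldsymbol\mu$ is not a minimizer. If $\lambda m>0$, Eq. (10) shows that at fixed $|\mathbf x|$ the function $f_\lambda$ strictly decreases with $\mathbf x\cdot\boldsymbol\mu$. The minimizers then lie on the ray through $\boldsymbol\mu$. If $\lambda m=0$, the function is radial. In both cases every minimizer has $|\lambda\boldsymbol\mu+(1-\lambda)\mathbf x|\ne m$, which proves the first part of (b).

Up to a constant, $f_0=\Lambda+\beta u$ is the canonical free-energy function, and $f_\lambda-f_0\to0$ uniformly as $\lambda\to0$. This gives the rest of (b) and the equivalence in (c). If $m$ minimizes $\Lambda+\beta u$, bound the logarithm in (7) by its tangent at $1/(2\beta)$. This yields $s(\varepsilon')\le s(\varepsilon)+\beta(\varepsilon'-\varepsilon)$ for all $\varepsilon'$, which is impossible where $s$ is strictly convex.

Finally, the Hessian of $\Lambda$ is the inverse covariance matrix of a random unit vector, so it is at least $1$. The Hessian of $g$ is at most $J+3K$. Hence

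$$f_\lambda(\mathbf x)\ge\tfrac12\big[1-\beta(J+3K)(1-\lambda)^2\big]\,|\mathbf x-\boldsymbol\mu|^2,$$

which proves (d). $\square$

Baldovin observed a critical coupling at a fixed small size ratio. Proposition 3 determines it at each energy in the limit $n/N\to0$, and reduces its evaluation to a problem in one variable. For instance, if $m=0$ and $K>0$, solving $f_\lambda(x)=0$ for $(1-\lambda)^2$ gives

$$(1-\lambda_c)^2=\min\Big\{1,\ \inf_{0<x<1}\frac{\sqrt{J^2+4K\Lambda(x)/\beta}-J}{Kx^2}\Big\}.$$

## V. Final remarks

A classical reservoir does not need to obey the canonical ensemble in order to impose it. Its kinetic energy bounds the total variation of its caloric curve, and this makes it a thermostat at most energies. The coupling decides which Hamiltonian appears in the Boltzmann factor. For the lattices of Section III B and for unmagnetized mean-field baths it is the bare one. For magnetized baths and screened portions it is given by (9) and (10).

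All our statements concern equilibrium measures. They do not establish ergodicity, nor do they bound the lifetime of the metastable states seen in simulations. The exponents of Theorem 1 are optimal over the whole class, and a particular model may do better.

## VI. Appendix

### A. Estimate of the weights

Fix $E\in\mathcal I$ and write $\beta=\beta(E)$. By the definition of $\omega$,

$$|S(E+t)-S(E)-\beta t|\le|t|\,\omega(|t|),\qquad|t|\le\rho N.\tag{12}$$

**Lemma 3.** (i) Let $0<r\le cN$ and $0<t\le1$. Each of the events $\hat\beta>\beta+t$ and $\hat\beta<\beta-t$ has $\nu_E$-probability at most

$$\exp\{-r[t-\omega(r)-Cr/N]\}.$$

For the second event this holds for all $t>0$.

(ii) Let $1\le v\le\rho^2N$ and $\delta=\omega(\sqrt{vN})+\sqrt{v/N}$. If $\delta\le c$, then every measurable $F$ with $0\le F\le v$ satisfies

$$\Big|\ln\big\langle(1-F/\mathcal K)_+^a\big\rangle_E-\ln\big\langle e^{-\beta F}\big\rangle_E\Big|\le Cv\delta .$$

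*Proof.* (i) By (12),

$$\big\langle(1\pm r/\mathcal K)_+^a\big\rangle_E\le\frac{\Omega(E\pm r)}{\Omega(E)}\le e^{\pm\beta r+r\omega(r)}.$$

On $\{\hat\beta>\beta+t\}$ we have $(1+r/\mathcal K)^a\ge e^{r(\beta+t)-Cr^2/N}$. On $\{\hat\beta<\beta-t\}$, which is empty for $t\ge\beta$, we have $(1-r/\mathcal K)^a\ge e^{-r(\beta-t)-Cr^2/N}$. Markov's inequality gives both bounds.

(ii) Take $r=\sqrt{vN}$, so that $r/N=v/r\le\delta$ and $r\ge1/\delta$. Let $\nu'$ be the probability measure proportional to $e^{-\beta F}\nu_E$. Its density with respect to $\nu_E$ is at most $e^{bv}$. Hence the two events in (i) have $\nu'$-probability at most $e^{-r(t-C_1\delta)}$, for a constant $C_1$. Let $\mathcal Q$ be the ratio of the two averages in the statement.

For the upper bound, use $(1-F/\mathcal K)_+^a\le e^{-\hat\beta F}\le e^{-\beta F}e^{v(\beta-\hat\beta)_+}$. It gives

$$\mathcal Q\le e^{C_1v\delta}\Big(1+\int_0^\infty ve^{vt}e^{-rt}dt\Big)=e^{C_1v\delta}\Big(1+\frac v{r-v}\Big)\le e^{Cv\delta}.$$

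For the lower bound, put $d=|\hat\beta-\beta|$ and $\mathcal G=\{d\le1\}$. For small $\delta$,

$$\nu'(\mathcal G^c)\le2e^{-r/2}\le4\delta,\qquad\int_{\mathcal G}d\;d\nu'\le C_1\delta+2/r\le C\delta .$$

On $\mathcal G$ we have $F/\mathcal K\le(b+1)v/a\le\frac12$, and therefore $(1-F/\mathcal K)^a\ge e^{-\beta F-vd-Cv^2/N}$. Jensen's inequality for $\nu'$ conditioned on $\mathcal G$ yields

$$\mathcal Q\ge(1-4\delta)\,e^{-Cv\delta-Cv^2/N}\ge e^{-Cv\delta},$$

with a larger $C$ in the last step. $\square$

### B. From weights to distributions

Since $\hat\beta\ge\beta_0$, the weights (3) and (4) satisfy $w,w_0\le e^{-\beta_0h}$. Also $w_0\ge e^{-b(h+An)}$. With $Z_0=\int w_0\,dx$, condition (S) then gives

$$\frac1{Z_0}\int_{h>t}\max(w,w_0)\,dx\le\frac{e^{-\beta_0t/2}Z(\beta_0/2)}{e^{-bAn}Z(b)}\le e^{Cn-\beta_0t/2}.\tag{13}$$

In particular $\int(h+n)^p\,dQ\le Cn^p$ for $1\le p\le2$. We shall also use the elementary bound

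$$\|P-Q\|\le Z_0^{-1}\int|w-w_0|\,dx .\tag{14}$$

**Lemma 4.** Let $1\le p\le2$ and $R>0$. If $|\ln(w/w_0)|\le[(h+n)/R]^p$ whenever $h+n\le R$, then $\|P-Q\|\le C(n/R)^p$.

*Proof.* We may assume that $R/n$ exceeds a large constant, since otherwise the bound is trivial. The region $h+n\le R$ contributes to (14) at most $2R^{-p}\int(h+n)^p\,dQ\le C(n/R)^p$. By (13), its complement contributes at most $e^{-\beta_0R/4}\le C(n/R)^p$. $\square$

### C. Proof of Theorem 1

(a) For each $x$, apply Lemma 3(ii) with $F=h(x)+W(x,\cdot)$ and $v=h(x)+(A+1)n$. For $E\in\mathcal R_L$ we have $\delta\le2L\sqrt{v/N}$, so the error is at most $CL(h+n)^{3/2}N^{-1/2}$. Take $R=c(N/L^2)^{1/3}$ with $c$ small. The conditions of Lemma 3(ii) then hold for $h+n\le R$, and Lemma 4 applies with $p=3/2$.

(b) Here $w=\Omega(E-h)/\Omega(E)$. By (12), $|\ln(w/w_0)|\le Lh^2/N$ for $h\le\rho N$. Apply Lemma 4 with $p=2$ and $R=c\sqrt{N/L}$.

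(c) We may assume $Ln/N\le c$. Let $\bar h(\beta)\le Cn$ be the canonical mean of $h$, and define on $\mathcal I$

$$\Psi(E')=E'+\bar h(\beta(E')).$$

The image of $\Psi$ contains $[e_1N+Cn,\,e_2N]$. The variance hypothesis gives $|\Psi'|\le1+An|\beta'|$. By (2) and Lemma 1,

$$|\Psi(\mathcal I\setminus\mathcal R_L)|\le CN/L+Cn\le CN/L .$$

Thus every $E\in\mathcal I$ outside a set of measure $CN/L$ equals $\Psi(E')$ for some $E'\in\mathcal R_L$.

Fix such a pair, and put $\beta_1=\beta(E')$ and $\tau=h-\bar h(\beta_1)$. The laws $P$ and $G_{\beta_1}$ have weights $\Omega(E'-\tau)/\Omega(E')$ and $e^{-\beta_1\tau}$. By (12) at $E'$, their ratio is $e^\Gamma$ with $|\Gamma|\le L\tau^2/N$ for $|\tau|\le\rho N$.

The variance hypothesis also gives $\int e^{k\tau}dG_{\beta_1}\le e^{Ank^2/2}$ for $|k|\le\kappa$. Hence

$$G_{\beta_1}(|\tau|>t)\le2e^{-\sigma(t)},\qquad\sigma(t)=\min\Big(\frac{t^2}{2An},\frac{\kappa t}2\Big).$$

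Let $t_1=\min(\rho,\kappa/4)\,N/L$. For $|\tau|\le t_1$ we have $L\tau^2/N\le\sigma(|\tau|)/2$, because $Ln/N$ is small. This region contributes to (14) at most

$$\frac LN\int\tau^2e^{\sigma(|\tau|)/2}\,dG_{\beta_1}\le\frac{CLn}{N}.$$

The remaining region is $\tau>t_1$, since $\tau\ge-Cn\ge-t_1$. There both weights are at most $e^{Cn-\beta_0h}$, and the second has total mass at least $Z(b)$. As in (13), the contribution is at most $e^{Cn-\beta_0t_1/2}\le CLn/N$. $\square$

### D. Proof of Theorem 2

Convergence at $e_0$ and $e_3$ implies (R), with a fixed $B$, for large $N$. By Lemma 1, the functions $S(\varepsilon N)/N+2b^2\varepsilon^2$ are convex on $\mathcal J/N$, and so is $s(\varepsilon)+2b^2\varepsilon^2$. Thus $s$ has at most countably many kinks, and its derivative jumps upward at each of them. A concave $s$ therefore has none.

The derivative of a convex function lies between its left and right difference quotients. At a point of differentiability $\varepsilon$, it follows that $\beta(E_N)\to s'(\varepsilon)$ for every sequence with $E_N/N\to\varepsilon$. Consequently

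$$\lim_{\eta\to0}\ \limsup_{N\to\infty}\ \omega(\eta N)=0 .$$

Lemma 3(i), with $r=\eta N$ and $\eta$ small depending on $t$, now gives (5).

For fixed $M$, apply Lemma 3(ii) with $v=(M+A+1)n$. Since $n/N\to0$, we have $\delta\to0$, and so

$$\sup_{h\le Mn}|\ln(w/w_0)|=o(n).$$

Replacing $\beta(E)$ by $s'(\varepsilon)$ in (4) changes this by $o(n)$ only. By (13), letting first $N\to\infty$ and then $M\to\infty$, we obtain $\ln\big(\int w\,dx/Z_0\big)=o(n)$. These two estimates give the first condition in the definition of $P\simeq Q$, and (13) gives the second. $\square$
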